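\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\Ga}{\boldsymbol{\Gamma}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{center}
{\Large\bf Strict Wick--type deformation quantization\\[1mm] on compact Riemann surfaces:\\[2mm] Existence and the Selberg zeta function}\\[3mm]
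Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The convergent Wick star product on the unit disk is defined on a fixed Fr\'echet space, and it is holomorphic in Planck's constant $\hbar\ne0$ off the points $-1,-1/2,-1/3,\dots$. On a compact hyperbolic Riemann surface $X$ this construction is known to produce only constant functions. We construct a Fr\'echet space $\B(X)$ which contains all Laplace eigenfunctions of $X$, and on which the same star product is associative, continuous and holomorphic in $\hbar\neq 0$ off a discrete set. We determine this set exactly: the product is singular at $\hbar$ if and only if the Selberg zeta function of $X$ vanishes at $1/\hbar+m$ for some integer $m\ge0$. In particular, the family of algebras determines the eigenvalues of $X$. The construction is based on iterated integrals along geodesics and on the resonances of the geodesic flow.
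\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification.} Primary 53D55, 30F35; Secondary 11M36, 37C30}
\footnotetext{\textit{Key words.} Convergent star product, compact Riemann surface, Selberg zeta function, Ruelle resonances}}

\section{Introduction}

For a smooth function $f$ on the unit disk $\D$ let
$$D^nf(z):=\partial^n(f\circ T_z)(0),\qquad \overline D^nf(z):=\overline\partial^n(f\circ T_z)(0),\qquad T_z(y):=\frac{z+y}{1+\overline zy},$$
be its Peschl--Minda derivatives. Throughout we write $\nu:=1/\hbar$ and $(\nu)_n:=\nu(\nu+1)\cdots(\nu+n-1)$. The canonical Wick star product of $\D$ is the factorial series
\begin{equation}\label{eq:star}
f_1\star_\hbar f_2=\sum_{n=0}^\infty\frac{\overline D^nf_1\cdot D^nf_2}{n!\,(\nu)_n},
\end{equation}
see \cite{CGR,HMRS,SS}. Each term is conformally invariant, so the series makes sense on every hyperbolic Riemann surface $X=\D/\Gamma$. We identify functions on $X$ with $\Gamma$--invariant functions on $\D$.

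The convergence problem asks for one space of functions on which \eqref{eq:star} defines an algebra for as many values of $\hbar$ as possible. Let $\mathcal A(\D)$ consist of the functions $z\mapsto F(z,\overline z)$, where $F$ is holomorphic on the complement of the closure of $\{zw=1\}$ in $\hat\C^2$.

\begin{theorem}[\cite{KRSW,KRSS}]\label{thm:known}
For every $\hbar\in\mathscr D:=\C\setminus\{0,-1,-1/2,\dots\}$, the space $\mathcal A(\D)$ is a Fr\'echet algebra under $\star_\hbar$, and the product is holomorphic in $\hbar$. If $\D/\Gamma$ is compact, then every $\Gamma$--invariant function in $\mathcal A(\D)$ is constant.
\end{theorem}

The second statement is the obstruction found by Kraus, Roth, Schlei{\ss}inger and Waldmann \cite{KRSS}. We show that the first statement nevertheless has a counterpart on every compact surface. For this, the deformation domain has to be adapted to $X$ along with the function space.

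Let $\Delta=(1-|z|^2)^2\partial\overline\partial$ be the Laplacian of the metric of curvature $-1$. We call $\lambda$ an eigenvalue of $X$ if $\Delta\phi=-\lambda\phi$ for some $\phi\ne0$ on $X$.

\begin{definition}[Deformation domain of a compact surface]
For a compact hyperbolic Riemann surface $X$ put
\begin{align*}
\Sigma_X&:=\{s-m\,:\,s(1-s)\text{ is an eigenvalue of }X,\ m\in\N_0\},\\
\mathscr D_X&:=\{\hbar\in\C\setminus\{0\}\,:\,1/\hbar\notin\Sigma_X\}.
\end{align*}
\end{definition}

Thus $\mathscr D_X\subset\mathscr D$, and the complement of $\mathscr D_X$ consists of $0$ and a sequence tending to $0$. The Selberg zeta function
$$Z_X(s)=\prod_{\gamma}\prod_{m=0}^\infty\big(1-e^{-(s+m)\,\mathrm{length}(\gamma)}\big),$$
where $\gamma$ runs through the oriented primitive closed geodesics, extends to an entire function. Its zeros are the integers $s\le0$ and the numbers $s$ for which $s(1-s)$ is an eigenvalue \cite{Hej}. Hence
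$$\mathscr D_X=\{\hbar\ne0\,:\,Z_X(1/\hbar+m)\ne0\text{ for all }m\in\N_0\}.$$

Our main result is the following. By a Fr\'echet algebra we mean a Fr\'echet space with a jointly continuous associative product.

\begin{theorem}[The Fr\'echet algebra $(\B(X),\star_\hbar)$]\label{thm:main}
Let $X$ be a compact hyperbolic Riemann surface. There is a Fr\'echet space $\B(X)$ of real--analytic functions on $X$, continuously included in $C(X)$ and independent of $\hbar$, with the following properties.
\begin{itemize}
\item[(a)] $\B(X)$ is closed under pointwise products and complex conjugation, and it contains every eigenfunction of $\Delta$. In particular, it is dense in $C^\infty(X)$ and separates points.
\item[(b)] If $f_1,f_2\in\B(X)$ and $\Re(1/\hbar)>1$, then \eqref{eq:star} converges absolutely and uniformly, and its sum belongs to $\B(X)$.
\item[(c)] The map $\hbar\mapsto f_1\star_\hbar f_2$ extends to a holomorphic map $\mathscr D_X\to\B(X)$. For every $\hbar\in\mathscr D_X$, this makes $(\B(X),\star_\hbar)$ a Fr\'echet algebra with unit $1$.
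\item[(d)] Pull--back by a conformal map $X'\to X$ is an isomorphism of these algebras.
\end{itemize}
\end{theorem}

The space $\B(X)$ is defined explicitly in Section~\ref{sec:words}. The next result says that no point can be added to $\mathscr D_X$, on any space which contains the eigenfunctions.

\begin{theorem}[The singular set]\label{thm:sharp}
For every $\hbar_0\ne0$ outside $\mathscr D_X$ there are eigenfunctions $\phi_1,\phi_2,\phi$ such that
$$\hbar\mapsto\int_X(\phi_1\star_\hbar\phi_2)\,\phi$$
has a non--removable singularity at $\hbar_0$.
\end{theorem}

So in the half--plane $\Re\hbar>0$, the singularities of the star product are precisely the reciprocals of the zeros of $Z_X$. The algebras which \cite{KRSS} attaches to annuli do not depend on the modulus. For compact surfaces the situation is different.

\begin{corollary}[Spectral rigidity]\label{cor:rigid}
Let $X$ and $X'$ be compact hyperbolic Riemann surfaces. Suppose that one map $T:\B(X)\to\B(X')$ is an isomorphism of Fr\'echet algebras for all $\hbar$ in a nonempty open subinterval of $(0,1)$. Then $X$ and $X'$ have the same set of eigenvalues.
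\end{corollary}

Finally, the domain $\mathscr D$ of the disk cannot be retained by choosing other functions.

\begin{proposition}\label{prop:nogo}
Let $X$ be compact and let $f\in C^\infty(X)$ be nonconstant. Suppose that the series for $\overline f\star_\hbar f$ converges in $L^1(X)$ for all small $\hbar>0$. Then $\hbar\mapsto\int_X\overline f\star_\hbar f$ has no holomorphic continuation to a neighbourhood of $(0,1]$.
\end{proposition}

\begin{remark}[Earlier work]
For real $0<\hbar<1$, the product \eqref{eq:star} is Berezin's composition of symbols of operators on a weighted Bergman space \cite{Ber}. Its $\Gamma$--invariant form is due to R\u adulescu \cite{Rad}, who constructed Banach algebras of invariant symbols which remain algebras when $\hbar$ decreases. This is the work closest to ours. Other non--formal quantizations of compact surfaces, also with a real parameter, appear in \cite{KL,NN,Bie}. At $\hbar=1$ Berezin's integral ceases to converge. The new content of Theorem~\ref{thm:main} is a single algebra on which the product continues past this point to large, negative and complex $\hbar$.

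The proof uses iterated integrals in the sense of Chen \cite{Chen}, the continuation of the resolvent of an Anosov flow \cite{BL,FS}, and the location of its poles \cite{DFG,GHW}. Integration of this resolvent over the fibres of the unit tangent bundle was used for Poincar\'e series in \cite{DR}. Recurrences like the one in Section~\ref{sec:sing} are familiar from work of Zelditch, see \cite{AZ}.
\end{remark}

\begin{remark}[Classical limit]
The estimate in the proof of Lemma~\ref{lem:basic} shows that for $f_1,f_2\in\B(X)$ the terms of \eqref{eq:star} with $n\ge m$ contribute $O(\hbar^m)$ as $\hbar\downarrow0$, uniformly on $X$. So $\star_\hbar$ has the formal Wick star product as its asymptotic expansion. We do not claim that $\B(X)$ is closed under the Poisson bracket.
\end{remark}

Section~\ref{sec:basic} writes the star product as an integral over the third vertex of a geodesic triangle. Section~\ref{sec:words} introduces the iterated integrals and the space $\B(X)$. In Section~\ref{sec:bend} we move iterated integrals from the sides of a triangle to the legs of a tripod. In Section~\ref{sec:cont} we integrate out one leg by means of the resolvent of the geodesic flow, which proves Theorem~\ref{thm:main}. The remaining results are proved in Section~\ref{sec:sing}.

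\section{Basic properties of the star product}\label{sec:basic}

From now on $X=\D/\Gamma$ is compact, $G:=\Aut(\D)$, and $d$ is the hyperbolic distance. A \emph{kernel} is a continuous function $F$ on $\D\times\D$ with $F(\gamma z,\gamma w)=F(z,w)$ for all $\gamma\in\Gamma$. It is \emph{subexponential} if $|F(z,w)|\le C_\varepsilon e^{\varepsilon d(z,w)}$ for every $\varepsilon>0$. It is \emph{holomorphic} if it is holomorphic in $(z,\overline w)$. A holomorphic kernel is determined by its diagonal $f(z)=F(z,z)$, which is a function on $X$. Put
$$R(z,y,w):=\frac{(1-z\overline w)(1-|y|^2)}{(1-z\overline y)(1-y\overline w)},$$
and define $\log R$ by taking the principal logarithm of each factor. Then $\log R$ is $G$--invariant, its imaginary part is bounded, and
\begin{equation}\label{eq:R}
|R(z,y,w)|=\frac{\cosh\frac12d(z,w)}{\cosh\frac12d(z,y)\,\cosh\frac12d(y,w)}.
\end{equation}
For subexponential kernels and $\Re\nu>1$, Berezin's integral is
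\begin{equation}\label{eq:int}
(F_1*_\nu F_2)(z,w):=\frac{\nu-1}{\pi}\int_\D F_1(z,y)\,F_2(y,w)\,R(z,y,w)^\nu\,\frac{dA(y)}{(1-|y|^2)^2},
\end{equation}
where $dA$ is Lebesgue measure.

\begin{lemma}\label{lem:basic}
Let $F_1,F_2,F_3$ be subexponential kernels and $\Re\nu>1$.
\begin{itemize}
\item[(a)] $F_1*_\nu F_2$ is a kernel which depends holomorphically on $\nu$. It is a holomorphic kernel if $F_1$ is holomorphic in its first and $F_2$ is antiholomorphic in its second variable.
\item[(b)] If $F_1,F_2$ are holomorphic with diagonals $f_1,f_2$, then \eqref{eq:star} converges absolutely and uniformly to the diagonal of $F_1*_\nu F_2$.
\item[(c)] If $\Re\nu>2$, then $(F_1*_\nu F_2)*_\nu F_3=F_1*_\nu(F_2*_\nu F_3)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The integrand is $O((1-|y|)^{\Re\nu-2-\varepsilon})$, locally uniformly in $(z,w,\nu)$.

(b) Write $F_1(z,T_zy)=\sum\alpha_n\overline y^n$ and $F_2(T_zy,z)=\sum\beta_ny^n$, so that $n!\,\alpha_n=\overline D^nf_1(z)$ and $n!\,\beta_n=D^nf_2(z)$. Parseval's identity on the circle $|y|=1-1/(2m)$ gives $\sum_{n\le m}|\alpha_n\beta_n|\le C_\varepsilon m^\varepsilon$, uniformly in $z$. Since $|n!/(\nu)_n|\le Cn^{1-\Re\nu}$, the series converges as claimed. Now substitute $y\mapsto T_zy$ in \eqref{eq:int}, integrate over circles first, and use $(\nu-1)\int_0^1x^n(1-x)^{\nu-2}dx=n!/(\nu)_n$.

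(c) We have $R(z,y',y)R(z,y,w)=R(z,y',w)R(y',y,w)$, and the same identity holds for the $\nu$th powers. The double integral converges absolutely by \eqref{eq:R}, so Fubini's theorem applies.
\end{proof}

\section{Iterated integrals along geodesics and the space $\B(X)$}\label{sec:words}

Let $\T:=\R/2\pi\Z$, and let $k_\theta(z):=e^{i\theta}z$ and $a_t:=T_{\tanh(t/2)}$. Under the usual isomorphism $G\cong\mathrm{PSL}_2(\R)$,
\begin{equation}\label{eq:matrices}
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
k_\theta=\begin{pmatrix}\cos\frac\theta2&\sin\frac\theta2\\-\sin\frac\theta2&\cos\frac\theta2\end{pmatrix}.
\end{equation}
The compact manifold $SX:=\Gamma\backslash G$ is the unit tangent bundle of $X$, and $g\mapsto ga_t$ is the geodesic flow. A kernel $F$ is determined by the function
$$F^\sharp(g,t):=F(g0,ga_t0)\qquad\text{on }SX\times[0,\infty).$$

Let $A$ generate the geodesic flow, and let $U^+,U^-$ be the left--invariant vector fields given by the two off--diagonal matrix units. Then
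\begin{equation}\label{eq:stable}
U^+\big(h(\cdot\,a_t)\big)=e^{-t}(U^+h)(\cdot\,a_t).
\end{equation}
For $h\in C^\infty(SX)$ let $\|h\|_N:=\sum_{j\le N}\frac1{j!}\sum\|V_1\cdots V_jh\|_\infty$, where the inner sum is over all $V_1,\dots,V_j\in\{A,U^+,U^-\}$. This is a submultiplicative $C^N$--norm, and it is invariant under right translation by $k_\pi$.

\begin{definition}[Words]
A \emph{word} $W=[h_0,\sigma_1,h_1,\dots,\sigma_k,h_k]$ of length $k\ge1$ consists of \emph{letters} $h_i\in C^\infty(SX)$ and \emph{exponents} $\sigma_i\in\C$. It defines the function
$$W(g,t):=\int\limits_{0=t_0\le t_1\le\dots\le t_k=t}\ \prod_{i=0}^kh_i(ga_{t_i})\ \prod_{i=1}^ke^{-\sigma_i(t_i-t_{i-1})}\,dt_1\cdots dt_{k-1}.$$
For $N\in\N$ let $E_N:=\N_0\cup\{\sigma:\Re\sigma\ge N\}$, and let $\varpi(\sigma):=(1+|\sigma|)e^{\Re\sigma}$. The \emph{weight} of $W$ is
$$|W|_N:=N^k\,\max_i\varpi(\sigma_i)^N\,\prod_{i=0}^k\|h_i\|_N$$
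if all exponents lie in $E_N$, and $|W|_N:=\infty$ otherwise.
\end{definition}

The sets $E_N$ decrease with $N$ and are closed under addition. Moreover, $\varpi\ge1$ on $E_N$ and $\varpi(\sigma+\sigma')\le\varpi(\sigma)\varpi(\sigma')$. The restriction on the exponents will confine the singularities in Section~\ref{sec:cont} to $\Sigma_X$.

Consider the closed absolutely convex hull of $\{W:|W|_N\le1\}$ in $C(SX\times[0,\infty))$, with the compact--open topology. Let $p_N$ be its Minkowski functional and $\mathcal I_N:=\{p_N<\infty\}$. A word of weight at most $1$ is bounded by $N^{-k}t^{k-1}/(k-1)!$. Therefore
\begin{equation}\label{eq:growth}
|H(g,t)|\le p_N(H)\,e^{t/N}.
\end{equation}
So the hull is closed and bounded in a Fr\'echet space, and $\mathcal I_N$ is a Banach space. As $p_N\le p_{N+1}$, the intersection $\mathcal I:=\bigcap_N\mathcal I_N$ is a Fr\'echet space.

\begin{definition}[The space $\B(X)$]
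$\B(X)$ is the space of diagonals of the holomorphic kernels $F$ with $F^\sharp\in\mathcal I$. It carries the norms $p_N(F^\sharp)$.
\end{definition}

By \eqref{eq:growth} these kernels are subexponential, and convergence in $\mathcal I$ implies locally uniform convergence on $\D\times\D$. Hence $\B(X)$ is a closed subspace of $\mathcal I$, and so a Fr\'echet space.

\begin{lemma}\label{lem:words}
We have $p_N(HH')\le p_{2N}(H)\,p_{2N}(H')$. The complex conjugate of a word $W$ and its reversal $(g,t)\mapsto W(ga_tk_\pi,t)$ are words of the same weight as $W$.
\end{lemma}

\begin{proof}
Let $W,W'$ have lengths $k,l$. Ordering the integration variables writes $WW'$ as a sum of at most $2^{k+l}$ words of length $k+l-1$. Their outer letters are $h_0h_0'$ and $h_kh_l'$, their inner letters are those of $W$ and $W'$, and their exponents have the form $\sigma_i+\sigma'_j$. Thus $p_N(WW')\le|W|_{2N}|W'|_{2N}$, and this passes to closed convex hulls. The second statement follows from $k_\pi a_t=a_{-t}k_\pi$.
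\end{proof}

New letters and exponents will come from the following expansion.

\begin{lemma}\label{lem:expand}
For every $N$ there are $M,C$ with the following property. Each smooth function $h$ on $SX\times[0,1]^3\times\T$ can be written, for $x_1,x_2,x_3>0$, as
$$h(g,x_1,x_2,x_3,\theta)=\int h_\omega(g)\,x_1^{\sigma_1}x_2^{\sigma_2}x_3^{\sigma_3}e^{in\theta}\,d\omega .$$
Here $d\omega$ is a positive measure on the set of $\omega=(\sigma_1,\sigma_2,\sigma_3,n)\in E_N^3\times\Z$, the functions $h_\omega$ are smooth, and
$$\int\|h_\omega\|_N\,\big(\varpi(\sigma_1)\varpi(\sigma_2)\varpi(\sigma_3)(1+|n|)\big)^N\,d\omega\le C\|h\|_{C^M}.$$
\end{lemma}

\begin{proof}
For $h\in C^\infty[0,1]$, Taylor's formula gives
$$h(x)=\sum_{j\le N}\frac{h^{(j)}(0)}{j!}x^j+x^N\varrho(-\log x),\qquad\varrho(t)=e^{-t}\tilde h(e^{-t}),$$
with $\tilde h\in C^\infty[0,1]$. By means of a fixed continuous linear extension operator, extend $\varrho$ to a smooth function on $\R$ which vanishes for $t\le-1$. Its Fourier transform is bounded by $C(1+|\xi|)^{-N-2}$ times finitely many derivatives of $h$. Fourier inversion writes the last term as an integral of powers $x^\sigma$ over the line $\Re\sigma=N$. Apply this linear procedure to $x_1,x_2,x_3$ in turn, and expand in a Fourier series in $\theta$.
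\end{proof}

\section{From triangles to tripods}\label{sec:bend}

Given $g\in G$, $\alpha,\beta,r\ge0$ and $\theta\in\T$, consider the points
\begin{equation}\label{eq:points}
z=ga_{-\alpha}0,\qquad w=ga_\beta0,\qquad y=gk_\theta a_r0.
\end{equation}
The point $g0$ lies on the geodesic segment from $z$ to $w$, and $(r,\theta)$ are polar coordinates of $y$ about it. A \emph{tripod} is a function of the form
\begin{equation}\label{eq:tripod}
(g,\alpha,\beta,r,\theta)\mapsto W_1(ga_{-\alpha},\alpha)\,W_2(g,\beta)\,W_3(gk_\theta,r)\,e^{in\theta}
\end{equation}
with words $W_1,W_2,W_3$. Its weight is $|W_1|_N|W_2|_N|W_3|_N(1+|n|)^N$. Closed absolutely convex hulls in $C(SX\times[0,\infty)^3\times\T)$ define norms $q_N$, Banach spaces $\mathcal T_N$ and a Fr\'echet space $\mathcal T$, exactly as before. We have
\begin{equation}\label{eq:T}
|H|\le q_N(H)\,e^{(\alpha+\beta+r)/N},\qquad q_N(HH')\le q_{2N}(H)\,q_{2N}(H').
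\end{equation}
Lemma~\ref{lem:expand} shows that
\begin{equation}\label{eq:smooth}
q_N\big(h(g,e^{-\alpha},e^{-\beta},e^{-r},\theta)\big)\le C\|h\|_{C^M}.
\end{equation}

Let $\mathcal K$ be the space of smooth kernels $F$ with $F^\sharp\in\mathcal I$. Its norms $P_N(F)$ are the sums of $p_N(F^\sharp)$ and a $C^N$--norm of $F$ on the compact set $\{d(z,w)\le1\}/\Gamma$, chosen increasing in $N$. On holomorphic kernels, $P_N$ and $p_N$ are equivalent by Cauchy's estimates.

\begin{proposition}\label{prop:bend}
Let $\chi\in C^\infty(\T)$, and let $z,w,y$ be as in \eqref{eq:points}.
\begin{itemize}
\item[(a)] If $\chi$ vanishes near $\pi$, then $F\mapsto\chi(\theta)F(z,y)$ maps $\mathcal K$ continuously into $\mathcal T$.
\item[(b)] If $\chi$ vanishes near $0$, then $F\mapsto\chi(\theta)F(y,w)$ maps $\mathcal K$ continuously into $\mathcal T$.
\end{itemize}
\end{proposition}

The idea is that the geodesic from $z$ to $y$ stays exponentially close to the broken path through $g0$. Expanding each letter in the displacement creates new letters and increases the exponents.

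\begin{proof}
The substitution $(g,\alpha,\beta,r,\theta)\mapsto(gk_\pi,\beta,\alpha,r,\theta-\pi)$ exchanges $z$ and $w$ and fixes $y$. By Lemma~\ref{lem:words} it preserves each $q_N$, and exchanging the two variables of a kernel is continuous on $\mathcal K$. Hence (b) follows from (a).

To prove (a), put $x=e^{-\alpha}$ and $u=e^{-r}$, and take $|\theta|<\pi$. Choose a smooth function $\chi_1$ which is $1$ on $[0,1/2]$ and $0$ on $[3/4,1]$, and let $\kappa:=\chi(\theta)\chi_1(xu)$. The function $(\chi-\kappa)F(z,y)$ is smooth in $(g,x,u,\theta)$ and vanishes unless $d(z,y)\le\log2$. It is therefore controlled by \eqref{eq:smooth}. We treat $\kappa F(z,y)$ in three steps.

\smallskip
(i) \emph{The displacement.} Write $a_\alpha k_\theta a_r=k_\varphi a_dk_{\varphi'}$, where $d=d(z,y)$. Multiplication of the matrices \eqref{eq:matrices} gives
\begin{align*}
2\sqrt{xu}\,\cosh\tfrac d2\;e^{i(\varphi+\varphi')/2}&=(1+xu)\cos\tfrac\theta2+i(x+u)\sin\tfrac\theta2=:Q_+,\\
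2\sqrt{xu}\,\sinh\tfrac d2\;e^{i(\varphi-\varphi')/2}&=(1-xu)\cos\tfrac\theta2+i(x-u)\sin\tfrac\theta2=:Q_-.
\end{align*}
Both $Q_\pm$ have positive real part on the support of $\kappa$ in $[0,1]^2\times\T$. Hence
$$\ell:=d-\alpha-r=2\log\frac{|Q_+|+|Q_-|}2,\qquad\varphi=\arg Q_++\arg Q_-,\qquad\varphi'=\arg Q_+-\arg Q_-$$
are smooth functions of $(x,u,\theta)$ near this support. Moreover, $\varphi$ vanishes for $x=0$ and $\varphi'$ vanishes for $u=0$. So $\varphi=xb$ and $\varphi'=ub'$ with smooth $b,b'$. Changing $\ell,b,b'$ away from the support of $\kappa$, we may assume that they are smooth on all of $[0,1]^2\times\T$.

With $v:=ga_{-\alpha}k_\varphi$ we have $\kappa F(z,y)=\kappa F^\sharp(v,\alpha+\ell+r)$. On the support of $\kappa$,
\begin{equation}\label{eq:shadow}
\begin{aligned}
va_t&=ga_{-\alpha}a_t\cdot(a_{-t}k_\varphi a_t),&&0\le t\le\alpha,\\
va_{\alpha+\ell+t}&=gk_\theta a_t\cdot(a_{r-t}k_{-\varphi'}a_{t-r}),\quad&&0\le t\le r.
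\end{aligned}
\end{equation}
Up to sign, the entries of the first bracket are $\cos\frac\varphi2$ and $e^{\pm t}\sin\frac\varphi2$. Since $\varphi=xb$, this bracket equals $\gamma_1(e^{-t},e^{-(\alpha-t)},u,\theta)$ for a fixed smooth map $\gamma_1:[0,1]^3\times\T\to G$. Likewise, the second bracket equals $\gamma_2(x,e^{-t},e^{-(r-t)},\theta)$ with $\gamma_2$ smooth.

\smallskip
(ii) \emph{Cutting a word.} Let $W=[h_0,\sigma_1,\dots,\sigma_k,h_k]$. For $1\le i\le j\le k$ put $W_{ij}:=[1,\sigma_i,h_i,\dots,h_{j-1},\sigma_j,1]$. The upper triangular matrix $\mathbf W=(W_{ij})$ solves
$$\partial_t\mathbf W(g,t)=\mathbf W(g,t)\,\mathbf A(ga_t),\qquad\mathbf W(g,0)=I,$$
where $\mathbf A$ has diagonal entries $-\sigma_i$, superdiagonal entries $h_1,\dots,h_{k-1}$, and zeros elsewhere. This equation defines $\mathbf W$ for all real $t$, and $\mathbf W(g,t+t')=\mathbf W(g,t)\mathbf W(ga_t,t')$. So, whatever the sign of $\ell$,
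\begin{equation}\label{eq:chen}
W(v,d)=\sum_{i\le j}h_0(v)W_{1i}(v,\alpha)\cdot W_{ij}(va_\alpha,\ell)\cdot W_{jk}(va_{\alpha+\ell},r)h_k(va_d).
\end{equation}

\smallskip
(iii) \emph{The estimate.} Fix $N$, and let $M$ be as in Lemma~\ref{lem:expand}. Suppose that the exponents of $W$ lie in $E_N$, and put $\Pi:=\max_i\varpi(\sigma_i)$. The constants $C$ below do not depend on $W$ or on $k$.

The middle factor in \eqref{eq:chen} is $\ell^{j-i}$ times an integral over the standard simplex. The integrand is a product of the letters $h_i,\dots,h_{j-1}$, evaluated at points $g\gamma_1(x,1,u,\theta)a_{c\ell}$ with $0\le c\le1$, and of a factor $e^{-\sigma\ell}$ with $\sigma$ in the convex hull of the exponents. So $\kappa$ times the middle factor is a smooth function of $(g,x,u,\theta)$, with $C^M$--norm at most
$$C^k\,\Pi^{C}\prod_{i\le m<j}\|h_m\|_M .$$
We expand this function by Lemma~\ref{lem:expand}.

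By \eqref{eq:shadow}, a letter $h_m$ of the first factor, evaluated at time $t$, is a smooth function of
$$\big(ga_{-\alpha}a_t,\ e^{-t},\ e^{-(\alpha-t)},\ u,\ \theta\big)$$
with $C^M$--norm at most $C\|h_m\|_M$. We expand it by Lemma~\ref{lem:expand} as well. Each term of the expansion consists of a new letter at the point $ga_{-\alpha}a_t$, a character $e^{in\theta}$, and a factor $e^{-\sigma t}e^{-\sigma'(\alpha-t)}e^{-\sigma''r}$. This factor adds $\sigma$ to the exponents of the first leg which precede the letter, $\sigma'$ to those which follow it, and $\sigma''$ to all exponents of the third leg. The letters of the third factor are expanded in the same way.

Thus $\kappa$ times a summand of \eqref{eq:chen} is an integral of tripods whose three words have lengths $i$, $1$ and $k-j+1$. All exponents lie in $E_N$. The weight of a word involves only the maximum of $\varpi$ over its exponents. Hence each added exponent $\sigma$ costs at most one factor $\varpi(\sigma)^N$, and this factor is accounted for in Lemma~\ref{lem:expand}. There are at most $k+2$ expansions, so
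$$q_N\big(\kappa\,W(v,d)\big)\le k^2C^k\,\Pi^{C}\prod_{m=0}^k\|h_m\|_M\le|W|_{N'}$$
for some $N'\ge N$ independent of $W$. Finally, $H\mapsto\kappa H(v,d)$ is linear and continuous for the compact--open topologies. Therefore $q_N(\kappa H(v,d))\le p_{N'}(H)$ for all $H\in\mathcal I_{N'}$.
\end{proof}

\section{Analytic continuation in Planck's constant -- Proof of Theorem~\ref{thm:main}}\label{sec:cont}

For $\Re\mu>0$, the resolvent of the geodesic flow is
$$\mathcal R(\mu)h(g):=\int_0^\infty e^{-\mu t}h(ga_t)\,dt.$$
We use two known facts about it. Here $H^m$ denotes the Sobolev space of order $m$ on $SX$.

\begin{theorem}[\cite{FS,GHW}]\label{thm:res}
For every $L>0$ there are $m\in\N$ and a Hilbert space $\mathcal H$ with continuous inclusions $H^m\subset\mathcal H\subset H^{-m}$ such that the following hold.
\begin{itemize}
\item[(a)] Multiplication by a smooth function is bounded on $\mathcal H$. On some right half--plane, $\mathcal R(\mu)$ extends from $C^\infty(SX)$ to a uniformly bounded family of operators on $\mathcal H$. This family continues meromorphically to $\Re\mu>-L$.
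\item[(b)] If $\mu$ is a pole, then $\mu+1\in\Sigma_X$.
\end{itemize}
\end{theorem}

The space in (a) is the anisotropic Sobolev space of Faure and Sj\"ostrand \cite{FS}. The uniform bound is the G\aa rding estimate by which they prove invertibility for large $\Re\mu$. Part (b) follows from \cite[Theorem 1.1 and Proposition 1.3]{GHW}, see also \cite{DFG}. By the closed graph theorem, multiplication by $h$ has norm at most $C\|h\|_{m'}$ on $\mathcal H$, for some $m'$.

Let $O$ be a bounded domain with $\overline O\subset\C\setminus\Sigma_X$ which meets $\{\Re\nu>2\}$. Since $\Sigma_X$ is closed and discrete, an increasing sequence of such domains exhausts $\C\setminus\Sigma_X$.

\begin{lemma}\label{lem:leg}
Given $N$ and $O$, there are $N',C$ with the following property. If $W$ is a word with $|W|_{N'}<\infty$ and $n\in\Z$, then
$$b_\nu(g):=\int_0^\infty\!\!\int_\T e^{-(\nu-1)r}e^{in\theta}\,W(gk_\theta,r)\,d\theta\,dr$$
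continues holomorphically to $O$, with values in $C^\infty(SX)$, and $\|b_\nu\|_N\le C(1+|n|)^{N'}|W|_{N'}$ there.
\end{lemma}

\begin{proof}
Choose $\mathcal H$ with $\Re\nu-1>-L$ on $\overline O$. If $\nu\notin\Sigma_X$, then $\nu+\sigma\notin\Sigma_X$ for all $\sigma\in\N_0$. By Theorem~\ref{thm:res} there is therefore an $N_0$ such that the operators $\mathcal R(\nu-1+\sigma)$ are bounded on $\mathcal H$ uniformly in $\nu\in O$ and $\sigma\in E_{N_0}$.

Let $W$ have length $k$ and exponents in $E_{N_0}$. For large $\Re\nu$,
\begin{equation}\label{eq:chain}
\int_0^\infty e^{-(\nu-1)r}W(\cdot,r)\,dr=h_0\,\mathcal R(\nu-1+\sigma_1)\,h_1\cdots\mathcal R(\nu-1+\sigma_k)\,h_k=:u_\nu .
\end{equation}
The right side is a holomorphic $\mathcal H$--valued function on $O\cup\{\Re\nu>1\}$. On $O$ its norm is at most $C^k\prod\|h_i\|_{m'}$.

The derivatives $AW$ and $U^+W$ with respect to $g$ are sums of $k+1$ words. In each of them one letter $h_i$ is differentiated. For $U^+$, the exponents $\sigma_1,\dots,\sigma_i$ also increase by $1$, by \eqref{eq:stable}. So for every product $V$ of at most $j$ factors $A$ and $U^+$,
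\begin{equation}\label{eq:AU}
\|Vu_\nu\|_{H^{-m}}\le C_j^k\prod_{i=0}^k\|h_i\|_{m'+j},\qquad\nu\in O.
\end{equation}

For $\psi\in C^\infty(\T)$ write $(\psi*u)(g):=\int_\T\psi(\theta)u(gk_\theta)\,d\theta$. The fields $A$, $U^+$ and the generator of $k_\theta$ span the Lie algebra of $G$. Given a left--invariant field $V_0$, expand $\mathrm{Ad}(k_\theta^{-1})V_0$ in this basis and integrate by parts in $\theta$. This gives
$$V_0(\psi*u)=\psi_0*u+\psi_1*Au+\psi_2*U^+u,$$
where the $\psi_i$ are linear combinations of $\psi$ and $\psi'$ with fixed smooth coefficients. Now $b_\nu=e^{in\theta}*u_\nu$. By iteration and \eqref{eq:AU}, all derivatives of $b_\nu$ of order at most $j$ are holomorphic with values in $H^{-m}$, and
$$\|b_\nu\|_{H^{j-m}}\le C_j^k\,(1+|n|)^j\prod_{i=0}^k\|h_i\|_{m'+j}.$$
This holds for every $j$, so $b_\nu$ is smooth. The stated bound follows from the Sobolev embedding with $j=N+m+2$.
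\end{proof}

For $H\in\mathcal T_{N}$ and $\Re\nu>2$ put
$$J_\nu H(g,\alpha,\beta):=\int_0^\infty\!\!\int_\T e^{-(\nu-1)r}H(g,\alpha,\beta,r,\theta)\,d\theta\,dr,$$
and define three functions of $(g,t)$ by
$$L^0_\nu H:=J_\nu H(g,0,t),\qquad L^1_\nu H:=\int_0^tJ_\nu H(ga_\alpha,\alpha,t-\alpha)\,d\alpha,\qquad L^2_\nu H:=J_\nu H(ga_t,t,0).$$

\begin{lemma}\label{lem:L}
Given $N$ and $O$, there is $N'$ such that $L^0_\nu,L^1_\nu,L^2_\nu$ continue to bounded holomorphic families of operators $\mathcal T_{N'}\to\mathcal I_N$ on $O$.
\end{lemma}

\begin{proof}
Take $N'\ge N$ from Lemma~\ref{lem:leg}. For the tripod $H$ in \eqref{eq:tripod},
$$J_\nu H=W_1(ga_{-\alpha},\alpha)\,b_\nu(g)\,W_2(g,\beta),$$
where $b_\nu$ is formed from $W_3$ and $n$. Then $L^1_\nu H$ is the word obtained by joining $W_1$ and $W_2$. Its letter at the junction is the product of $b_\nu$, the last letter of $W_1$ and the first letter of $W_2$. At $t=0$ a word equals $h_0h_1$ if it has length one, and it vanishes otherwise. So $L^0_\nu H$ and $L^2_\nu H$ are words too. All three have weight at most $|W_1|_N|W_2|_N\|b_\nu\|_N$. By Lemma~\ref{lem:leg}, we obtain $p_N(L^j_\nu H)\le C$ on $O$ for every absolutely convex combination $H$ of tripods of $N'$--weight at most $1$.

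Now let $q_{N'}(H)\le1$, so that $H$ is a locally uniform limit of such combinations $H_i$. For $\Re\nu>2$, \eqref{eq:T} and dominated convergence give $L^j_\nu H_i\to L^j_\nu H$ in $C(SX\times[0,t_0])$, for every $t_0$. By \eqref{eq:growth} and Vitali's theorem, the sequence converges in this space for all $\nu\in O$. The limit is holomorphic in $\nu$. It satisfies $p_N\le C$, because the unit ball of $p_N$ is closed under locally uniform convergence. For the same reason its Taylor coefficients obey Cauchy's estimates in the norm $p_N$, uniformly in $H$.
\end{proof}

\begin{proposition}\label{prop:key}
For $F_1,F_2\in\mathcal K$, the map $\nu\mapsto(F_1*_\nu F_2)^\sharp$ extends to a holomorphic map $\C\setminus\Sigma_X\to\mathcal I$. Given $N$ and $O$, there are $N',C$ such that
$$p_N\big((F_1*_\nu F_2)^\sharp\big)\le C\,P_{N'}(F_1)\,P_{N'}(F_2),\qquad\nu\in O.$$
\end{proposition}

\begin{proof}
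(i) \emph{A partition of unity.} Let $z=g0$ and $w=ga_t0$. Let $y$ be a point off the geodesic $ga_\R0$, and write $y=ga_\alpha k_{\theta_\alpha}a_{r_\alpha}0$. The flow $a_{-\alpha}$ on $\D$ has the velocity field $(\zeta^2-1)/2$, so $\partial_\alpha\theta_\alpha=\sin\theta_\alpha\coth r_\alpha$. Choose $\psi\in C^\infty(\T)$ with $\psi=0$ near $0$ and $\psi=1$ near $\pi$. Then
\begin{equation}\label{eq:partition}
1=\psi(\theta_0)+\int_0^t\psi'(\theta_\alpha)\sin\theta_\alpha\coth r_\alpha\,d\alpha+\big(1-\psi(\theta_t)\big).
\end{equation}

(ii) \emph{The factor $R^\nu$.} For the points \eqref{eq:points}, invariance lets us compute $R$ at
$$z=-\frac{1-e^{-\alpha}}{1+e^{-\alpha}},\qquad w=\frac{1-e^{-\beta}}{1+e^{-\beta}},\qquad y=e^{i\theta}\,\frac{1-u}{1+u},\qquad u=e^{-r}.$$
We find
$$R=e^{-r}\rho,\qquad\rho=\frac{4(1-zw)}{(1+u)^2(1-z\overline y)(1-yw)}.$$
The function $\log\rho$ is smooth in $(e^{-\alpha},e^{-\beta},u,\theta)\in[0,1]^3\times\T$ as long as $\theta\ne0,\pi$. Its restriction to $\alpha=0$ is also smooth at $\theta=\pi$, and its restriction to $\beta=0$ is also smooth at $\theta=0$.

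\smallskip
(iii) \emph{Conclusion.} Insert \eqref{eq:partition} into \eqref{eq:int}, and use the corresponding polar coordinates in each term. The measure becomes $\frac14\sinh r\,dr\,d\theta$. For $\Re\nu>2$ we get
\begin{equation}\label{eq:three}
(F_1*_\nu F_2)^\sharp=\frac{\nu-1}{8\pi}\big(L^0_\nu H^0_\nu+L^1_\nu H^1_\nu+L^2_\nu H^2_\nu\big),
\end{equation}
where, in the notation \eqref{eq:points},
\begin{align*}
H^0_\nu&=\psi(\theta)\,(1-u^2)\,\rho^\nu F_1(z,y)F_2(y,w)\big|_{\alpha=0},\\
H^1_\nu&=\psi'(\theta)\sin\theta\,(1+u^2)\,\rho^\nu F_1(z,y)F_2(y,w),\\
H^2_\nu&=(1-\psi(\theta))\,(1-u^2)\,\rho^\nu F_1(z,y)F_2(y,w)\big|_{\beta=0}.
\end{align*}
By (ii) and \eqref{eq:smooth}, the factors in front of $F_1F_2$ are entire functions of $\nu$ with values in $\mathcal T$. For $\alpha=0$ we have $F_1(z,y)=F_1^\sharp(gk_\theta,r)$, which lies in $\mathcal T$ by definition. By reversal, the same holds for $F_2(y,w)$ when $\beta=0$. Proposition~\ref{prop:bend} applies to the other four occurrences of $F_1$ and $F_2$, with $\chi=1$ on the support of $\psi$, $\psi'$ or $1-\psi$, respectively.

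By \eqref{eq:T}, each $H^j_\nu$ is thus an entire function with values in $\mathcal T$. It is a continuous bilinear function of $(F_1,F_2)$, locally uniformly in $\nu$. The proposition now follows from \eqref{eq:three} and Lemma~\ref{lem:L}. The continuation agrees with \eqref{eq:int} on all of $\Re\nu>1$, by Lemma~\ref{lem:basic}\,(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The functions $f_1f_2$ and $\overline f$ have the kernels $F_1F_2$ and $\overline{F(w,z)}$, so Lemma~\ref{lem:words} applies. Let $\phi$ be an eigenfunction with eigenvalue $s(1-s)$. The kernels $F_1(z,w):=\phi(w)$ and $F_2:=1$ are given by words of length one, so they lie in $\mathcal K$. By Lemma~\ref{lem:basic}\,(a) and Proposition~\ref{prop:key}, the diagonal of $F_1*_2F_2$ belongs to $\B(X)$. The mean of $\phi\circ T_z$ over the circle $|y|^2=x$ is $(1-x)^s\,{}_2F_1(s,s;1;x)\,\phi(z)$. With $\Ga$ denoting Euler's function, the diagonal is therefore
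$$\frac1\pi\int_\D\phi\circ T_z\,dA=\Ga(1+s)\,\Ga(2-s)\,\phi(z).$$
The constant is not zero, so $\phi\in\B(X)$.

(b) This follows from Lemma~\ref{lem:basic} and Proposition~\ref{prop:key}.

(c) For $\Re\nu>1$, the map of Proposition~\ref{prop:key} takes values in the closed subspace $\B(X)$ of $\mathcal I$. By the identity theorem it does so on the connected set $\C\setminus\Sigma_X$. The product is jointly continuous, locally uniformly in $\nu$. Hence both sides of the associative law are holomorphic in $\nu$, and they agree by Lemma~\ref{lem:basic}\,(c). The identity $1\star_\hbar f=f=f\star_\hbar1$ follows from \eqref{eq:star} in the same way.

(d) A conformal map lifts to an element of $G$. Left translation by this element identifies $SX'$ with $SX$, and it preserves words, weights and \eqref{eq:int}. This also shows that $\B(X)$ does not depend on the chosen covering map.
\end{proof}

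\section{The singularities -- Proof of Theorem~\ref{thm:sharp}, Corollary~\ref{cor:rigid} and Proposition~\ref{prop:nogo}}\label{sec:sing}

We regard functions on $X$ as functions on $SX$. Let $E$ be the complex left--invariant vector field which corresponds to the field $\partial-\overline z^2\overline\partial$ on $\D$. Then $E^nf(g)=\partial^n(f\circ g)(0)$, so $\overline E^nf_1\cdot E^nf_2=\overline D^nf_1\cdot D^nf_2$. On functions on $X$ we have $\overline EE=\Delta$. If $\Delta\phi=-\lambda\phi$ and $n\ge1$, then
\begin{equation}\label{eq:lower}
\overline EE^n\phi(g)=\partial^n(\overline\partial-z^2\partial)(\phi\circ g)(0)=-\big(\lambda+n(n-1)\big)E^{n-1}\phi(g).
\end{equation}
With $\lambda=s(1-s)$, integration by parts gives
\begin{equation}\label{eq:norm}
\int_X|D^n\phi|^2=(s)_n(1-s)_n\int_X|\phi|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\phi$ be a real normalized eigenfunction with eigenvalue $\lambda>0$. Let $s$ be either root of $s(1-s)=\lambda$, so that $0<\Re s<1$. By \eqref{eq:norm} and Gauss' formula,
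$$\int_X\phi\star_\hbar\phi=\frac{\Ga(\nu)\,\Ga(\nu-1)}{\Ga(\nu-s)\,\Ga(\nu-1+s)}.$$
This has poles at all integers $\nu\le1$, which settles the points of $\Sigma_X$ that come from the eigenvalue $0$. It remains to produce a singularity at $\nu=s-m$ for each $m\in\N_0$.

\smallskip
(i) \emph{Choice of $\phi_1$ and $\phi_2$.} Let $\phi_1$ run through a real orthonormal basis of eigenfunctions, with eigenvalues $\lambda_1$. The small time asymptotics of the heat kernel on the diagonal imply $\limsup\|\phi\phi_1\|_{L^2}>0$. Moreover, $\|(\Delta+\lambda_1)(\phi\phi_1)\|_{L^2}=O(\sqrt{\lambda_1})$. Expanding $\phi\phi_1$ in the basis, we find a sequence of pairs of real eigenfunctions with
\begin{equation}\label{eq:pairs}
\int_X\phi_1\phi_2\phi\ne0,\qquad\lambda_1\to\infty,\qquad\lambda_2/\lambda_1\to1.
\end{equation}
We may assume that $\lambda_i=s_i(1-s_i)$ with $\Re s_i=1/2$.

\smallskip
(ii) \emph{Recurrences.} Put $c_n:=\Re\int_X\overline D^n\phi_1\,D^n\phi_2\,\phi$ and
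$$\Phi(\nu):=\sum_{n\ge0}\frac{c_n}{n!\,(\nu)_n}=\frac12\int_X(\phi_1\star_\hbar\phi_2+\phi_2\star_\hbar\phi_1)\,\phi,\qquad\Psi(\nu):=\sum_{n\ge0}\frac{c_n}{(n+1)!\,(\nu)_n}.$$
Both series are holomorphic for $\Re\nu>1$. It suffices to show that $\Phi$ has a pole at $s-m$ for some pair in \eqref{eq:pairs}.

Apply $\Delta=\overline EE$ to $\overline E^n\phi_1\cdot E^n\phi_2$, use \eqref{eq:lower}, and integrate against $\phi$. For $n\ge1$ this gives
\begin{equation}\label{eq:rec}
c_{n+1}-(2n^2+\lambda_1+\lambda_2-\lambda)\,c_n+\big(\lambda_1+n(n-1)\big)\big(\lambda_2+n(n-1)\big)\,c_{n-1}=0.
\end{equation}
For $n=0$ the same equation holds with the last term replaced by $c_1$. Divide these equations by $n!(\nu)_n$ and add them, for large $\Re\nu$. After a partial fraction decomposition in $n$, the result is
\begin{equation}\label{eq:shift1}
(\nu-s)(\nu-1+s)\,\Phi(\nu)=\big(\lambda_1+\lambda_2+\nu(\nu-1)\big)\Phi(\nu+1)-\frac{\lambda_1\lambda_2}{\nu}\,\Psi(\nu+1)-c_1.
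\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:shift2}
\nu\,\Psi(\nu)=\Phi(\nu+1)+(\nu-1)\Psi(\nu+1).
\end{equation}
So $\Phi$ and $\Psi$ are meromorphic on $\C$, and $\Psi$ is holomorphic at $s$.

\smallskip
(iii) \emph{The pole at $s$.} Put $\tau:=s_1+s_2$, so $\Re\tau=1$, and write $c_n=(s_1)_n(s_2)_nu_n$ and $u_{-n}=u_n$. Then \eqref{eq:rec} reads
\begin{equation}\label{eq:recu}
(n+s_1)(n+s_2)u_{n+1}-(2n^2+\lambda_1+\lambda_2-\lambda)u_n+(n-s_1)(n-s_2)u_{n-1}=0
\end{equation}
for all $n\in\Z$. An even solution is determined by $u_0$. With $x:=\sin^2(\theta/2)$, consider the operator
$$\mathcal L:=4x^{1-\tau}\partial_\theta\,x^\tau\partial_\theta+2s_1s_2\cos\theta-\lambda_1-\lambda_2+\lambda .$$
Then $\mathcal Le^{in\theta}$ is the left side of \eqref{eq:recu} with $e^{ij\theta}$ in place of each $u_j$. Moreover,
$$\mathcal Lx^q=(2q+\tau-s)(2q+\tau-1+s)\,x^q-4(q+s_1)(q+s_2)\,x^{q+1}.$$
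So $\mathcal Ly=0$ is a hypergeometric equation in $x$. On $0<\theta<2\pi$ it has the smooth solution
$$y=x^{(s-\tau)/2}\,{}_2F_1\big(b_+,b_-;\tfrac12;1-x\big),\qquad b_\pm:=\frac{s\pm(s_1-s_2)}2.$$
Let $K:=x^{\tau-1}y$, an even function on $\T\setminus\{0\}$. If $s\ne1/2$, Gauss' connection formula gives, as $\theta\downarrow0$,
\begin{equation}\label{eq:K}
K(\theta)=C_+\,\theta^{\tau-2+s}\big(1+O(\theta^2)\big)+C_-\,\theta^{\tau-1-s}\big(1+O(\theta^2)\big).
\end{equation}
Here $C_-$ is a nonzero multiple of $\Ga(s-\frac12)/(\Ga(b_+)\Ga(b_-))$. It does not vanish, because $\Re b_\pm>0$. If $s=1/2$, then \eqref{eq:K} holds with an additional factor $\log\theta$ in the second term, and again $C_-\ne0$.

In either case $K$ is integrable, and $x^\tau y$ and $x^\tau\partial_\theta y$ tend to $0$ at $\theta=0$ and $\theta=2\pi$. Integration by parts shows that the Fourier coefficients of $K$ form a nonzero even solution of \eqref{eq:recu}. Since $u_0\ne0$, there is $C\ne0$ such that
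$$\Phi(\nu)=C\int_\T K(\theta)\,{}_2F_1(s_1,s_2;\nu;e^{i\theta})\,d\theta,\qquad\Re\nu>1.$$
For $\Re\nu>0$ and $\nu-\tau\notin\Z$, the connection formula writes the hypergeometric factor near $\theta=0$ as an analytic function of $\theta$ plus
$$\frac{\Ga(\nu)\Ga(\tau-\nu)}{\Ga(s_1)\Ga(s_2)}\,(1-e^{i\theta})^{\nu-\tau}\big(1+O(\theta)\big).$$
The analytic part and the $O(\theta)$ part are bounded in $\theta$, so their integrals against $K$ are holomorphic in this region. Up to a holomorphic function, $\Phi(\nu)$ is therefore the continuation of
$$2C\cos\frac{\pi(\nu-\tau)}2\;\frac{\Ga(\nu)\Ga(\tau-\nu)}{\Ga(s_1)\Ga(s_2)}\int_0^1K(\theta)\,\theta^{\nu-\tau}\,d\theta .$$
By \eqref{eq:K} the integral has a pole at $\nu=s$. The factor in front of it is finite and nonzero there, since $-1<\Re(s-\tau)<0$. Hence $\Phi$ has a pole at $s$. Its order is $o=1$ if $s\ne1/2$, and $o=2$ if $s=1/2$.

\smallskip
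(iv) \emph{The poles at $s-m$.} Let $\Phi_m$ and $\Psi_m$ be the coefficients of $(\nu-s+m)^{-o}$ in the Laurent expansions of $\Phi$ and $\Psi$ at $s-m$. Then $\Phi_0\ne0$ and $\Psi_0=0$. For $m\ge1$, the polynomial on the left of \eqref{eq:shift1} has the nonzero value $m(m+1-2s)$ at $s-m$. So the poles at these points have order at most $o$, and
\begin{align*}
m(m+1-2s)\,\Phi_m&=\big(\lambda_1+\lambda_2+(s-m)(s-m-1)\big)\Phi_{m-1}+\frac{\lambda_1\lambda_2}{m-s}\,\Psi_{m-1},\\
(s-m)\,\Psi_m&=\Phi_{m-1}+(s-m-1)\Psi_{m-1}.
\end{align*}
Induction on $m$ shows that, along the sequence \eqref{eq:pairs},
$$\frac{\Phi_m}{\lambda_1^m\,\Phi_0}\longrightarrow\frac1{m!\,(1-s)_m},\qquad\frac{\Psi_m}{\lambda_1^{m-1}\,\Phi_0}\longrightarrow\frac{-m}{m!\,(1-s)_m}.$$
Hence $\Phi_m\ne0$ as soon as $\lambda_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
By the identity theorem, $f_1\star_\hbar f_2=T^{-1}(Tf_1\star_\hbar Tf_2)$ on $\mathscr D_X\cap\mathscr D_{X'}$. The right side is holomorphic on $\mathscr D_{X'}$, so Theorem~\ref{thm:sharp} gives $\mathscr D_{X'}\subseteq\mathscr D_X$. By symmetry the two domains are equal. The eigenvalues of $X$ are the numbers $s(1-s)$ with $\Re s>0$ and $1/s\notin\mathscr D_X$.
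\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nogo}]
Put $b_n:=n!^{-2}\int_X|D^nf|^2\ge0$. For large real $\nu$,
$$\int_X\overline f\star_\hbar f=\sum_{n\ge0}\frac{n!\,b_n}{(\nu)_n}=(\nu-1)\int_0^\infty e^{-(\nu-1)t}\sum_{n\ge0}b_n(1-e^{-t})^n\,dt .$$
By \eqref{eq:lower}, $E^n$ maps different eigenspaces to orthogonal spaces. Since $f$ is not constant, \eqref{eq:norm} gives $b_n\ge c/n$ for $n\ge1$, with $c>0$. So the series diverges at $\nu=1$, and its abscissa of convergence $\nu_0$ is at least $1$. If $\nu_0=1$, the sum tends to $\infty$ as $\nu\downarrow1$. If $\nu_0>1$, then $\nu_0$ is a singular point by Landau's theorem on Laplace transforms of nonnegative functions \cite[Chapter II, \S5]{Wid}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} N.~Anantharaman, S.~Zelditch, Patterson--Sullivan distributions and quantum ergodicity, \emph{Ann. Henri Poincar\'e} \textbf{8} (2007), 361--426.

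\bibitem{Ber} F.~A.~Berezin, General concept of quantization, \emph{Comm. Math. Phys.} \textbf{40} (1975), 153--174.

\bibitem{Bie} P.~Bieliavsky, Quantum differential surfaces of higher genera, arXiv:1712.06367.

\bibitem{BL} O.~Butterley, C.~Liverani, Smooth Anosov flows: correlation spectra and stability, \emph{J. Mod. Dyn.} \textbf{1} (2007), 301--322.

\bibitem{CGR} M.~Cahen, S.~Gutt, J.~Rawnsley, Quantization of K\"ahler manifolds. III, \emph{Lett. Math. Phys.} \textbf{30} (1994), 291--305.

\bibitem{Chen} K.-T.~Chen, Iterated path integrals, \emph{Bull. Amer. Math. Soc.} \textbf{83} (1977), 831--879.

\bibitem{DR} N.~V.~Dang, G.~Rivi\`ere, Poincar\'e series and linking of Legendrian knots, \emph{Duke Math. J.} \textbf{173} (2024), 1--74.

\bibitem{DFG} S.~Dyatlov, F.~Faure, C.~Guillarmou, Power spectrum of the geodesic flow on hyperbolic manifolds, \emph{Anal. PDE} \textbf{8} (2015), 923--1000.

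\bibitem{FS} F.~Faure, J.~Sj\"ostrand, Upper bound on the density of Ruelle resonances for Anosov flows, \emph{Comm. Math. Phys.} \textbf{308} (2011), 325--364.

\bibitem{GHW} C.~Guillarmou, J.~Hilgert, T.~Weich, Classical and quantum resonances for hyperbolic surfaces, \emph{Math. Ann.} \textbf{370} (2018), 1231--1275; numbering as in arXiv:1605.08801.

\bibitem{HMRS} M.~Heins, A.~Moucha, O.~Roth, T.~Sugawa, Peschl--Minda derivatives and convergent Wick star products on the disk, the sphere and beyond, arXiv:2308.01101.

\bibitem{Hej} D.~A.~Hejhal, \emph{The Selberg Trace Formula for $\mathrm{PSL}(2,\R)$}, Vol.~1, Lecture Notes in Math. 548, Springer, 1976.

\bibitem{KL} S.~Klimek, A.~Lesniewski, Quantum Riemann surfaces II. The discrete series, \emph{Lett. Math. Phys.} \textbf{24} (1992), 125--139.

\bibitem{KRSS} D.~Kraus, O.~Roth, S.~Schlei{\ss}inger, S.~Waldmann, Strict Wick--type deformation quantization on Riemann surfaces: Rigidity and Obstructions, arXiv:2308.01114.

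\bibitem{KRSW} D.~Kraus, O.~Roth, M.~Sch\"otz, S.~Waldmann, A convergent star product on the Poincar\'e disc, \emph{J. Funct. Anal.} \textbf{277} (2019), 2734--2771.

\bibitem{NN} T.~Natsume, R.~Nest, Topological approach to quantum surfaces, \emph{Comm. Math. Phys.} \textbf{202} (1999), 65--87.

\bibitem{Rad} F.~R\u adulescu, The $\Gamma$--equivariant form of the Berezin quantization of the upper half plane, \emph{Mem. Amer. Math. Soc.} \textbf{133} (1998), no.~630.

\bibitem{SS} P.~Schmitt, M.~Sch\"otz, Wick rotations in deformation quantization, \emph{Rev. Math. Phys.} \textbf{34} (2022), 2150035.

\bibitem{Wid} D.~V.~Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
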